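\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\simpath}[2]{$#1$-SIMPLE $#2$-PATH}
\newcommand{\spath}[1]{SIMPLE $#1$-PATH}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cF}{\mathcal{F}}

\title{\bf On $r$-Simple $k$-Path, Without Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \simpath{r}{k} problem one looks, in a directed graph on $n$
vertices, for a walk that makes $k$ vertex visits in total and at most
$r$ to any one vertex. Abasi, Bshouty, Gabizon and Haramaty proved that
for $r\ge 2$ this can be done with one-sided error in time
$\poly(n)\cdot r^{2k/r+O(1)}$. Their proof goes through low-degree
testing over finite fields.

We give a short, self-contained proof of their theorem, made of a
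convexity inequality, a union bound and a dynamic program. The same
proof gives, for every fixed $\epsilon>0$, the running time
$$\poly(n,r)\cdot (r+1)^{(1+\epsilon)k/r}.$$
\end{abstract}

\section{Introduction}

Deciding whether a directed graph on $n$ vertices has a path through $k$
distinct vertices is known as \spath{k}. The problem has been attacked in
two ways. Combinatorial algorithms, beginning with Monien \cite{M85},
extend partial paths and keep only a few representative ones
\cite{FLPS16}. Algebraic algorithms, beginning with Koutis \cite{K08},
encode all paths in one polynomial. Williams \cite{W09} reached time
$2^k\cdot\poly(n)$ by the algebraic approach. The combinatorial approach
nearly caught up only recently, with the deterministic
$2^{k+o(k)}\cdot\poly(n)$ algorithm of Nederlof \cite{N25}.

Abasi, Bshouty, Gabizon and Haramaty \cite{ABGH14} introduced a version
in which each vertex may be used $r$ times. They showed algebraically that
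the exponent then drops to $O(k\log r/r)$. We prove their theorem
combinatorially.

\subsection{Our results}

As in \cite{ABGH14}, a \emph{path} may repeat vertices, and its
\emph{length} is the number of its vertices, counted with repetition.

\begin{dfn}
An \emph{$r$-simple $k$-path} is a path of length $k$ on which no vertex
occurs more than $r$ times. \simpath{r}{k} is the problem of deciding
whether a given directed graph has one.
\end{dfn}

The main theorem of \cite{ABGH14} is the following.

\begin{theorem}\label{thm:main}
For all integers $2\le r\le k$, \simpath{r}{k} on $n$-vertex directed
graphs has a randomized algorithm with one-sided error and running time
$$\poly(n)\cdot r^{\frac{2k}{r}+O(1)}.$$
\end{theorem}

We obtain it from the case $m=4$ of a statement that is no harder to
prove.

\begin{theorem}\label{thm:general}
Let $m\ge1$ be a fixed integer. For all integers $1\le r\le k$, a
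randomized algorithm with running time
$$\poly(n,r)\cdot (r+1)^{\left(1+\frac1m\right)\frac{k}{r}}$$
finds an $r$-simple $k$-path with probability at least $99/100$ if the
input graph has one, and always rejects otherwise. The degree of the
polynomial depends only on $m$.
\end{theorem}

\subsection{Relation to earlier proofs}

The proof in \cite{ABGH14} encodes the paths in a polynomial, with
auxiliary variables to prevent cancellation. It substitutes for these from
an extension field and projects back to a prime field. It then applies the
low-degree test of Haramaty, Shpilka and Sudan \cite{HSS13}, whose analysis
is the hard step. A further substitution and a choice of prime handle
composite $r+1$. None of these steps is used here.

The later proofs that we know do not give the bound of
Theorem~\ref{thm:main}. Gabizon, Lokshtanov and Pilipczuk \cite{GLP15}
gave a deterministic combinatorial algorithm with running time
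$r^{12k/r}2^{O(k/r)}\poly(n,k)$, using perfect hash families and hitting
sets for combinatorial rectangles. Bshouty and Gabizon \cite{BG15} lowered
the constant $12$ to $8+o(1)$. Gutin, Wahlstr\"om and Zehavi \cite{GWZ19}
obtained the incomparable bound
$2^{O((k/r)^2\log(k/r))}\poly(n,\log k)$ for directed graphs.

Our proof quotes no outside result, but it borrows two ideas.
\begin{itemize}
\item Separators for multisets, and the rule of keeping one partial path
for each member of a separator, are from \cite{GLP15}. That work extends
the representative sets of \cite{M85,FLPS16}.
\item Nederlof \cite{N25}, for $r=1$, splits the vertices into blocks so
that adding a vertex to a path affects only one block. Guessing a balanced
split into intervals is an older device \cite{NSS95}.
\end{itemize}
We add two observations. First, uniformly random vectors already form a
separator of size about $(r+1)^{k/r}$. Second, the update of a block,
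which in \cite{N25} needs an inversion operation over semirings, is
immediate if every table entry stores an actual path.

The algebraic method keeps two advantages that are not part of
Theorem~\ref{thm:main}: it needs little space, and it applies to
polynomials given by arbitrary circuits. Our algorithm uses exponential
space.

\section{Overview of the proof of Theorem \ref{thm:main}}

\paragraph{Dividing the visits at random.}
Cut an $r$-simple $k$-path into a prefix and a suffix. For each vertex $v$
choose a uniformly random \emph{budget} $\theta(v)\in\{0,\ldots,r\}$.
Allow the prefix $\theta(v)$ visits to $v$, and leave the other
$r-\theta(v)$ to the suffix. With probability at least $(r+1)^{-k/r}$,
both parts stay within their shares at all vertices. So a list of about
$(r+1)^{k/r}$ random budget vectors serves every cut of every solution
(Section~\ref{sec:sep}).

\paragraph{Keeping one path for each budget.}
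Prefixes with the same length, last vertex and budget are
interchangeable, so we keep just one of them. After appending a vertex we
try every budget on the list again. The time is quadratic in the length of
the list, about $(r+1)^{2k/r}$. This is already $2^{O(k\log r/r)}$, but
for $r=2$ it is $3^k$, where the theorem promises $2^k$.

\paragraph{Changing a quarter of the budget.}
To close the gap, we split the vertices into four blocks, each visited
about $k/4$ times by the solution. A block needs only
$M\approx(r+1)^{k/(4r)}$ budgets, so there are $M^4$ combinations. When a
vertex is appended, only the budget of its own block has to change. The
time is therefore about $M^5$ instead of $M^8$ (Section~\ref{sec:dp}).
This suffices because $(r+1)^{5/4}\le r^2$ for all $r\ge2$
(Section~\ref{sec:alg}).

\section{Definitions and Preliminary Results}

Throughout, $G$ is a directed graph on $V=\{1,\ldots,n\}$. We write
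$\rho\sigma$ for the concatenation of two vertex sequences, and we count
the empty sequence as a path.

A \emph{vector} is a function from $V$ to the nonnegative integers.
Vectors are added and compared coordinatewise, and in such expressions a
number stands for the constant vector. We put $|a|=\sum_{v}a(v)$. The
\emph{restriction} of $a$ to $U\subseteq V$ is the vector equal to $a$ on
$U$ and to $0$ elsewhere. For a path $\rho$, let $N_\rho(v)$ be the number
of occurrences of $v$ in $\rho$. Thus $\rho$ is $r$-simple exactly when
$N_\rho\le r$.

\begin{lemma}\label{lem:blocks}
For every $r$-simple $k$-path $\pi$ and every $m\ge1$, the set $V$ can be
cut into $m$ consecutive intervals, some possibly empty, each visited at
most $k/m+r$ times by $\pi$.
\end{lemma}

\begin{proof}
Scan $1,\ldots,n$, and close the current interval as soon as it accounts
for more than $k/m$ visits. Its last vertex contributes at most $r$, so it
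accounts for at most $k/m+r$. There are only $k$ visits, so fewer than $m$
intervals get closed. The remaining vertices form one more interval, with
at most $k/m$ visits. Add empty intervals if necessary.
\end{proof}

\section{A Random Separator}\label{sec:sep}

This section contains the only use of randomness. The next definition is
essentially that of \cite{GLP15}.

\begin{dfn}[Separator]
A set $\cF\subseteq\{0,\ldots,r\}^V$ is an \emph{$s$-separator} if, for
all vectors $a,b$ with $a+b\le r$ and $|a+b|\le s$, some $f\in\cF$
satisfies $a\le f\le r-b$.
\end{dfn}

\begin{lemma}\label{lem:sep}
Let $t\ge1$ be an integer, $s=rt$ and $M=(2ns+5)(r+1)^t$. Then $M$
independent uniform elements of $\{0,\ldots,r\}^V$ form an $s$-separator
with probability at least $1-e^{-5}$.
\end{lemma}

\begin{proof}
For $0\le d\le r$ we have
$$1-\frac{d}{r+1}\ \ge\ (r+1)^{-d/r},$$
since the left side is linear in $d$, the right side is convex, and they
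agree at $d=0$ and at $d=r$.

Take $a,b$ as in the definition. The interval $[a(v),r-b(v)]$ contains
$r+1-a(v)-b(v)$ integers. So for a uniform $f$,
$$\Pr[a\le f\le r-b]=\prod_{v\in V}\left(1-\frac{a(v)+b(v)}{r+1}\right)
\ge (r+1)^{-|a+b|/r}\ge (r+1)^{-t}.$$
Hence all $M$ samples fail for this pair with probability at most
$e^{-2ns-5}$. A pair $(a,b)$ is a multiset of at most $s$ elements from a
set of size $2n$, so there are at most $(2n+1)^s\le e^{2ns}$ pairs. A
union bound finishes the proof.
\end{proof}

\section{From a Separator to a Path}\label{sec:dp}

Here we describe the deterministic part of the algorithm. Besides $G$, $r$
and $k$, it receives a set $\cF\subseteq\{0,\ldots,r\}^V$ and a partition
of $V$ into \emph{blocks} $V_1,\ldots,V_m$, where $m$ is fixed.

\begin{dfn}
The \emph{profile} of a path is the $m$-tuple of its numbers of visits to
$V_1,\ldots,V_m$. An \emph{item} is a pair $(\rho,\theta)$ of a path
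$\rho$ and a vector $\theta$, its \emph{budget}, such that
$N_\rho\le\theta\le r$. When $\rho$ is nonempty, the \emph{key} of the
item is
$$(\text{last vertex of }\rho,\ \ \text{profile of }\rho,\ \ \theta).$$
\end{dfn}

\paragraph{Procedure \textsc{Extend}.}
Let $L_0$ hold the single item (empty path, $0$), and let $L_1,\ldots,L_k$
be empty. For $i=1,\ldots,k$, go over every $(\rho,\theta)\in L_{i-1}$,
every vertex $v$ such that $\rho v$ is a path, and every $f\in\cF$:
\begin{enumerate}
\item Let $\theta'$ equal $f$ on the block containing $v$, and $\theta$ on
the other blocks.
\item If $(\rho v,\theta')$ is an item and its key does not yet occur in
$L_i$, add it to $L_i$.
\end{enumerate}
At the end, if $L_k$ is nonempty, output the path of one of its items.

\begin{lemma}\label{lem:time}
The procedure takes time $\poly(n,k)\cdot(|\cF|+1)^{m+1}$, and any path it
outputs is an $r$-simple $k$-path.
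\end{lemma}

\begin{proof}
On each block, every budget that arises agrees with $0$ or with a member
of $\cF$. So there are at most $n(k+1)^m(|\cF|+1)^m$ keys, and this bounds
$|L_i|$. Each item is tried with at most $n|\cF|$ pairs $(v,f)$. With the
keys stored in a trie, one trial takes time $\poly(n,k)$. Finally, the path
$\rho$ of an item in $L_k$ has length $k$ and satisfies $N_\rho\le r$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that $\cF$ is an $s$-separator, and that some $r$-simple $k$-path
$\pi$ visits each block at most $s$ times. Then the procedure outputs a
path.
\end{lemma}

\begin{proof}
Write $\pi=w_1\cdots w_k$ and $\sigma_i=w_{i+1}\cdots w_k$. Call an item
$(\rho,\theta)$, with $\rho$ of length $i$, \emph{good} if
\begin{itemize}
\item[(a)] $\rho\sigma_i$ is a path with the same profile as $\pi$, and
\item[(b)] $\theta\le r-N_{\sigma_i}$.
\end{itemize}
For $i\ge1$, both conditions depend only on the key of the item. We show
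by induction that every $L_i$ contains a good item. The item in $L_0$ is
good, because $\pi$ is $r$-simple.

Let $(\rho,\theta)\in L_{i-1}$ be good. Put $v=w_i$, and let $V_j$ be the
block containing $v$. Since $\rho v\sigma_i=\rho\sigma_{i-1}$, the sequence
$\rho v$ is a path and satisfies (a). Let $a$ and $b$ be the restrictions
of $N_{\rho v}$ and $N_{\sigma_i}$ to $V_j$. By (a), $|a+b|$ is the number
of visits of $\pi$ to $V_j$, which is at most $s$. By (b),
$$a+b\ \le\ N_\rho+N_{\sigma_{i-1}}\ \le\ \theta+N_{\sigma_{i-1}}\ \le\ r.$$
So some $f\in\cF$ satisfies $a\le f\le r-b$. The vector $\theta'$ that the
procedure forms from $\theta$, $v$ and this $f$ satisfies
$$N_{\rho v}\ \le\ \theta'\ \le\ r-N_{\sigma_i}.$$
Indeed, on $V_j$ this reads $a\le f\le r-b$. Outside $V_j$ it reads
$N_\rho\le\theta\le r-N_{\sigma_{i-1}}$, since moving $v$ from the suffix
to the prefix changes no count there.

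Thus $(\rho v,\theta')$ is a good item. Either it is added to $L_i$, or
$L_i$ already has an item with the same key, which is then good as well.
This completes the induction, and in particular $L_k$ is nonempty.
\end{proof}

\section{Testing if $G$ contains an $r$-simple $k$-path}\label{sec:alg}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $k>rn$ there is no $r$-simple $k$-path, and we reject. Otherwise put
$t=\lceil k/(mr)\rceil+1$ and $s=rt$, and draw $\cF$ as in
Lemma~\ref{lem:sep}.\footnote{If only fair coins are available, use
rejection sampling, and reject the input should the sampling take more than
$1000$ times its expected time. The error probability is then at most
$e^{-5}+1/1000<1/100$.} Run \textsc{Extend} for each of the at most
$(n+1)^{m-1}$ ways to cut $V$ into $m$ consecutive intervals. Return a path
if some run outputs one, and reject otherwise.

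By Lemma~\ref{lem:time}, only an $r$-simple $k$-path can be returned.
Suppose that $G$ has such a path $\pi$. As $s\ge k/m+r$,
Lemma~\ref{lem:blocks} shows that in one of the runs $\pi$ visits each
block at most $s$ times. By Lemma~\ref{lem:complete}, this run succeeds
whenever $\cF$ is an $s$-separator. By Lemma~\ref{lem:sep}, that happens
with probability at least $1-e^{-5}>99/100$.

Since $k\le rn$ and $t\le k/(mr)+2$, we have
$M+1\le\poly(n,r)\cdot(r+1)^{k/(mr)}$. By Lemma~\ref{lem:time}, the total
time is at most
\[
(n+1)^{m-1}\cdot\poly(n,k)\cdot(M+1)^{m+1}
\ \le\ \poly(n,r)\cdot(r+1)^{\frac{m+1}{m}\cdot\frac{k}{r}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $m=4$. For $r\ge2$,
$$(r+1)^5\le (3/2)^5\,r^5<8r^5\le r^8,$$
so $(r+1)^{5k/(4r)}\le r^{2k/r}$. The factor $\poly(n,r)$ is at most
$\poly(n)\cdot r^{O(1)}$.
\end{proof}

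For small $r$, the table below lists the base $c$ in the running time
$\poly(n)\cdot c^k$, rounded to two decimals. The last column is what
\cite{ABGH14} obtain by choosing a field separately for each $r$. Our
bound approaches theirs when $r+1$ is prime, and improves on it in the
other rows.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$r$ & Theorem~\ref{thm:main} & Theorem~\ref{thm:general}, $m=4$
& Theorem~\ref{thm:general}, $m\to\infty$ & \cite{ABGH14}\\
\hline $2$ & $2.00$ & $1.99$ & $1.73$ & $1.73$\\
\hline $3$ & $2.08$ & $1.78$ & $1.59$ & $1.91$\\
\hline $4$ & $2.00$ & $1.65$ & $1.50$ & $1.50$\\
\hline $5$ & $1.90$ & $1.57$ & $1.43$ & $1.62$\\
\hline $6$ & $1.82$ & $1.50$ & $1.38$ & $1.38$\\
\hline $7$ & $1.74$ & $1.45$ & $1.35$ & $1.53$\\
\hline
\end{tabular}
\end{center}

\end{document}
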